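\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\pdt}{\tilde{\partial}}
\newcommand{\Sch}{\mathfrak{S}}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[On Iliev's formula for Hadamard's coefficients]
{On Iliev's formula for Hadamard's coefficients and the
Korteweg--de Vries hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Iliev's formula, which expresses the heat kernel
coefficients of a one-dimensional Schr\"odinger operator through the KdV
$\tau$-function. After a quadratic substitution, the generating function of
these coefficients becomes the Borel transform of the product of the two
reduced wave functions. This follows from a telescoping sum and a parity
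argument, and the formula is then read off as a residue. No special functions
or summation identities are used, and no singularity on the diagonal has to be
removed.
\end{abstract}

\maketitle

\section{Introduction and first examples}

Let $u$ be a smooth function on an open interval $I$, and let
\begin{equation*}
L=\pd_x^2+u(x).
\end{equation*}
For small time, the heat kernel of $L$ is described by the series
\begin{equation*}
\frac{e^{-(x-y)^2/4t}}{\sqrt{4\pi t}}\sum_{n=0}^{\infty}H_n(x,y)t^n.
\end{equation*}
Here Hadamard's coefficients $H_n$ \cite{Hadamard} are the smooth solutions of
the transport equations
\begin{equation}\label{transport}
H_0=1,\qquad (x-y)\pd_xH_n+nH_n=LH_{n-1}\quad(n\geq1).
\end{equation}
They exist on all of $I\times I$ and are unique, because for smooth functions
the $n$th equation is equivalent to
$H_n(x,y)=\int_0^1\theta^{n-1}(LH_{n-1})(y+\theta(x-y),y)\,d\theta$.

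The diagonal values $H_n(x,x)$ generate the flows of the Korteweg--de Vries
(KdV) hierarchy \cite{McKvM,Sch}, and the Taylor coefficients of $H_n$ along
the diagonal are computed in \cite{ASch,Sch}. Iliev \cite[Theorem 3.1]{I1}
found a finite formula for $H_n(x,y)$ itself. It is written in terms of the
coefficients $W_k(x,y)$ of the product of the wave function and its adjoint,
and these are explicit in the $\tau$-function.

The proof in \cite{I1} starts from the formula and verifies
\eqref{transport}. Most of the work then goes into cancelling an apparent pole
of order $2n-1$ at $x=y$, by means of the bilinear identities and Gegenbauer
polynomials. In \cite{I2} the formula is rewritten with a Laguerre polynomial,
and a related parity property is drawn from Laguerre's equation. Iliev gave a
second derivation in \cite[Section 4]{I3}, within a theory for operators of
arbitrary order. There the heat kernel is represented by a pseudo-differential
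operator acting on the Gaussian, and this operator is identified with
$\sum W_k\pd_x^{-k}$. The formula is recovered by inverting this relation with
operator residues, expanding $((x-y)^{-1}\pd_x)^n$ in powers of $\pd_x$, and
evaluating a binomial sum.

The purpose of this note is to prove the formula by a substitution in an
ordinary power series. The first cases show which substitution to make. With
$r=x-y$, they read
\begin{equation*}
H_1=-\frac{2W_1}{r},\qquad
H_2=\frac{4W_2}{r^2}+\frac{4W_1}{r^3},\qquad
H_3=-\frac{8W_3}{r^3}-\frac{24W_2}{r^4}-\frac{24W_1}{r^5}.
\end{equation*}
The denominators disappear if we solve for the $W_k$:
\begin{equation*}
2W_1=-rH_1,\qquad 4W_2=r^2H_2+2H_1,\qquad 8W_3=-r^3H_3-6rH_2.
\end{equation*}
These three relations say that, up to order $p^3$,
\begin{equation}\label{gen}
\sum_{n=0}^{\infty}H_n(x,y)\frac{p^n(p-r)^n}{n!}
=\sum_{k=0}^{\infty}W_k(x,y)\frac{(2p)^k}{k!}.
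\end{equation}
For instance, if $u=-2/x^2$ on $x>0$, then $W_0=1$, $W_1=r/(xy)$,
$W_2=-1/(xy)$ and the other $W_k$ vanish. The right-hand side is
$1-2p(p-r)/(xy)$, in agreement with $H_1=-2/(xy)$ and $H_n=0$ for $n\geq2$.

We prove \eqref{gen} by checking that both sides solve a problem which has only
one solution. All functions involved are smooth from the outset, so there is no
pole to cancel. Iliev's formula is then a single coefficient extraction.

Several ingredients come from earlier work. The plan of first expressing the
$W_k$ through the $H_n$ and then inverting is that of \cite{I3}. Indeed,
\eqref{gen} is what the second-order case of \cite[Theorem 4.2]{I3} becomes
when the powers of $\pd_x$ are moved to the right and $\pd_x^{-k}$ is replaced
by $(2p)^k/k!$. On the diagonal it is the familiar relation between the heat
kernel and the resolvent, see \cite[Section IV]{ASch}. The left-hand side of
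\eqref{gen} is classical: if $T=2p-r$, then $p(p-r)=(T^2-r^2)/4$, and we get
Hadamard's series \cite{Hadamard} for the Riemann function of $\pd_T^2-L$.
Finally, the coefficient extraction is the usual residue proof of Lagrange
inversion \cite[Section 5.4]{Stanley}. Our contribution is the direct proof of
\eqref{gen} and the resulting derivation of the formula. The argument does not
rely on any of the results just listed.

Section 2 defines the $W_k$ and proves the properties of them that we need.
Section 3 contains the theorem and its proof, followed by the two corollaries
drawn in \cite{I1}.

\section{Dressing operators and the $\tau$-function}

We work with formal pseudo-differential operators
$P=\sum_{m\leq M}a_m(x)\pd^m$, where $\pd=\pd_x$ and $a_m\in C^\infty(I)$. They
are multiplied by the rule
$\pd^m a=\sum_{i\geq0}\binom{m}{i}a^{(i)}\pd^{m-i}$, see \cite{Dickey}. We
write $P_+=\sum_{m\geq0}a_m\pd^m$ and $\res_\pd P=a_{-1}$, and $P^*$ is the
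formal adjoint.

A dressing operator for $L$ is an operator $S$ such that
\begin{equation}\label{dress}
L=S\pd^2S^{-1},\qquad
S=\sum_{i=0}^{\infty}\psi_i\,\pd^{-i},\qquad
S^{-1}=\sum_{j=0}^{\infty}\pd^{-j}\,\psi^*_j,
\end{equation}
with $\psi_0=\psi_0^*=1$. The last equality in \eqref{dress} defines the
functions $\psi_j^*$. Coefficient by coefficient, $LS=S\pd^2$ means that
\begin{equation}\label{psi}
L\psi_i+2\psi_{i+1}'=0\qquad(i\geq0),
\end{equation}
so a dressing operator exists for every $u$. The wave function and its adjoint
are
\begin{equation*}
Se^{xz}=e^{xz}\sum_{i=0}^{\infty}\psi_iz^{-i},\qquad
(S^*)^{-1}e^{-xz}=e^{-xz}\sum_{j=0}^{\infty}\psi^*_jz^{-j}.
\end{equation*}
If we drop the exponentials, evaluate the second series at $y$ and multiply,
the coefficient of $z^{-k}$ is
\begin{equation}\label{W}
W_k(x,y)=\sum_{i+j=k}\psi_i(x)\psi^*_j(y).
\end{equation}

We need a recursion for the $W_k$ and some of their values on the diagonal.
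Multiplying \eqref{psi} by $\psi^*_{k-i}(y)$, summing over $0\leq i\leq k$ and
using $\psi_0'=0$, we get
\begin{equation}\label{rec}
W_0=1,\qquad LW_k+2\pd_xW_{k+1}=0\quad(k\geq0).
\end{equation}
Next, for functions $a$ and $b$, the operator $a\,\pd^m\,b$ has residue $ab$ if
$m=-1$. Otherwise its residue is zero, since it is either differential or of
order at most $-2$. Hence \eqref{dress} gives
\begin{equation}\label{res}
\begin{split}
\res_\pd\bigl(S\pd^{k-1}S^{-1}\bigr)&=W_k(x,x),\\
\res_\pd\bigl(\pd\, S\pd^{k-1}S^{-1}\bigr)&=(\pd_xW_k+W_{k+1})\big|_{y=x}.
\end{split}
\end{equation}
For $k=2m+1$ the operators on the left are $L^m$ and $\pd L^m$, which are
differential. Therefore
\begin{equation}\label{diag}
W_k=0\quad\text{and}\quad\pd_xW_k+W_{k+1}=0
\qquad\text{at $x=y$, for odd $k$.}
\end{equation}
These are the standard bilinear identities with at most one derivative.

The $\tau$-function serves only to rewrite \eqref{W}. Suppose that $u$ also
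depends on $s=(s_1,s_3,\dots)$ and solves the KdV hierarchy
\begin{equation}\label{KdV}
\pd_jL=[(L^{j/2})_+,L],\qquad \pd_j=\pd/\pd s_j,\quad j=1,3,5,\dots.
\end{equation}
The defining property of Sato's function $\tau(x,s)$ \cite{DJKM,Dickey} is
that, for a suitable dressing operator,
\begin{equation*}
\sum_{i=0}^{\infty}\psi_iz^{-i}=\frac{\tau(x,s-[z^{-1}])}{\tau(x,s)},\qquad
\sum_{j=0}^{\infty}\psi^*_jz^{-j}=\frac{\tau(x,s+[z^{-1}])}{\tau(x,s)},
\end{equation*}
where $[z]=(z,z^3/3,z^5/5,\dots)$. Define polynomials $\Sch_k$ by
$\sum_k\Sch_k(s)z^k=\exp(s_1z+s_3z^3+\cdots)$ and put
$\pdt=(\pd_1,\pd_3/3,\pd_5/5,\dots)$. By Taylor's formula, \eqref{W} becomes
\begin{equation}\label{Wtau}
W_k(x,y)=\sum_{i+j=k}
\frac{\Sch_i(-\pdt)\tau(x,s)}{\tau(x,s)}\cdot
\frac{\Sch_j(\pdt)\tau(y,s)}{\tau(y,s)},
\end{equation}
which is the expression used in \cite{I1}.

\section{Generating function and explicit formula for Hadamard's coefficients}

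Formula \eqref{main} below is \cite[Theorem 3.1]{I1}. As usual,
$(\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1)$.

\begin{Theorem}\label{th}
Let $W_k$ be given by \eqref{W} for any dressing operator of $L$, or in
particular by \eqref{Wtau} when $u$ solves the KdV hierarchy. Then \eqref{gen}
holds for all $x,y\in I$, as an identity of formal power series in $p$. For
$n\geq1$ and $x\neq y$,
\begin{equation}\label{main}
H_n(x,y)=(-1)^n\sum_{k=0}^{n-1}\frac{2^{n-k}(n-k)_{2k}}{k!}\,
\frac{W_{n-k}(x,y)}{(x-y)^{n+k}}.
\end{equation}
In particular, the right-hand side extends smoothly to the diagonal.
\end{Theorem}

\begin{proof}
Fix $y\in I$ and put $r=x-y$. Consider the following conditions on a series
$R=1+O(p)$ in $C^\infty(I)[[p]]$:
\begin{itemize}
\item[(a)] $(L+\pd_x\pd_p)R=0$;
\item[(b)] at $x=y$, both $R$ and $(2\pd_x+\pd_p)R$ are even in $p$.
\end{itemize}

\emph{At most one such series exists.} Otherwise, let $c(x)p^k$, with $k\geq1$,
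be the lowest nonzero term of the difference $\Delta$ of two of them. The
coefficient of $p^{k-1}$ in (a) gives $c'=0$, so $c$ is a nonzero constant. At
$x=y$, the series $\Delta$ and $(2\pd_x+\pd_p)\Delta$ then begin with $cp^k$
and $kcp^{k-1}$. They cannot both be even.

\emph{Both sides of \eqref{gen} are such series.} Both have constant term $1$.
For the right-hand side, (a) is \eqref{rec} and (b) is \eqref{diag}. The
left-hand side is $\sum H_ne_n$, where $e_n=p^n(p-r)^n/n!$. Since $\pd_x$
annihilates $p$ and $\pd_x+\pd_p$ annihilates $p-r$, we have for $n\geq1$
\begin{equation}\label{e}
(2\pd_x+\pd_p)e_n=-re_{n-1},\qquad \pd_x(\pd_x+\pd_p)e_n=-ne_{n-1}.
\end{equation}
By the product rule, \eqref{e} and \eqref{transport},
\begin{align*}
(L+\pd_x\pd_p)(H_ne_n)&=(LH_n)e_n-(r\pd_xH_n+nH_n)e_{n-1}\\
&=(LH_n)e_n-(LH_{n-1})e_{n-1}.
\end{align*}
The term $n=0$ contributes $(LH_0)e_0$, so the sum telescopes to zero, which is
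(a). By the first identity in \eqref{e}, the two series in (b) are
$\sum H_np^{2n}/n!$ and $2\sum(\pd_xH_n)p^{2n}/n!$, and these are even. This
proves \eqref{gen}.

\emph{It remains to extract $H_n$.} Let $r\neq0$ and $\sigma=p(p-r)$. The
residue of $\sigma^j\pd_p\sigma$ at $p=0$ is $1$ for $j=-1$, because $\sigma$
has a simple zero there. It is $0$ for every other integer $j$, because the
expression is then a derivative. So if we differentiate \eqref{gen} in $p$,
divide by $\sigma^n$ and take residues, we obtain
\begin{equation*}
\frac{H_n}{(n-1)!}=\res_{p=0}\left[\frac{1}{p^n(p-r)^n}
\sum_{m=1}^{\infty}\frac{2^mW_m\,p^{m-1}}{(m-1)!}\right].
\end{equation*}
The coefficient of $p^k$ in $(p-r)^{-n}$ is $(-1)^n(n)_k/(k!\,r^{n+k})$, and it
is paired with the term $m=n-k$. Since $(n-1)!\,(n)_k/(n-k-1)!=(n-k)_{2k}$, this
is \eqref{main}.
\end{proof}

We conclude by recovering the two consequences obtained in \cite{I1}.

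\begin{Corollary}
For every $n$ we have $H_n(x,y)=H_n(y,x)$.
\end{Corollary}

\begin{proof}
Since $L^*=L$, taking adjoints in \eqref{dress} shows that $(S^*)^{-1}$ is also
a dressing operator for $L$. For this operator, \eqref{W} equals
$(-1)^kW_k(y,x)$. Substituting these functions in \eqref{main} turns the
formula for $H_n(x,y)$ into the formula for $H_n(y,x)$.
\end{proof}

The second consequence requires no passage to the limit, because \eqref{gen} is
valid on the diagonal.

\begin{Corollary}
For $n\geq1$,
\begin{equation}\label{Hdiag}
H_n(x,x)=\frac{2^n}{(2n-1)!!}\,W_{2n}(x,x),
\end{equation}
and the equations \eqref{KdV} of the KdV hierarchy take the form
\begin{equation}\label{flow}
\pd_{2n-1}u=2\frac{d}{dx}W_{2n}(x,x)
=\frac{(2n-1)!!}{2^{n-1}}\,\frac{d}{dx}H_n(x,x).
\end{equation}
\end{Corollary}

\begin{proof}
Setting $x=y$ in \eqref{gen} and comparing the coefficients of $p^{2n}$ gives
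\eqref{Hdiag}. The operator $P=L^{(2n-1)/2}=S\pd^{2n-1}S^{-1}$ commutes with
$L$, so $[P_+,L]=[L,P-P_+]$. The left-hand side is a differential operator,
while the right-hand side is $2(\res_\pd P)'$ plus terms of negative order.
Thus $[P_+,L]=2(\res_\pd P)'$. By \eqref{res} we have
$\res_\pd P=W_{2n}(x,x)$, and \eqref{flow} follows.
\end{proof}

\end{document}
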